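\documentclass[reqno, 12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title[Contact hypersurfaces in complex quadrics]{A short proof of the classification of contact hypersurfaces in complex quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berndt and Suh classified the contact hypersurfaces with constant mean curvature in the complex quadric $Q^n$ and in its noncompact dual $Q^{n*}$, $n \geq 3$. We give a short proof that treats both spaces at once. In the standard model in $\C^{n+2}$, the unit normal and the position vector $z$ combine to a constant vector $a$, so that the hypersurface has the equation $|(a,z)| = {\rm const}$. The proof needs no curvature tensor, no Jacobi fields and no classification of totally geodesic submanifolds.
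\end{abstract}

\maketitle
\thispagestyle{empty}

\footnote[0]{2020 \textit{Mathematics Subject Classification}: Primary 53C40. Secondary 53C55, 53D15.\\
\textit{Key words}: Contact hypersurfaces, complex quadric, tubes, horospheres}

\section{Introduction}

A one-form $\eta$ on a manifold of dimension $2n-1$ is a contact form if $\eta \wedge (d\eta)^{n-1}$ has no zeros. An oriented real hypersurface $M$ of a K\"{a}hler manifold $(\bar{M},J,g)$ carries a natural candidate, namely $\eta = g(\cdot,\xi)$, where $N$ is the unit normal and $\xi = -JN$ is the Reeb vector field. Let $\omega(X,Y) = g(JX,Y)$ be the restriction of the K\"{a}hler form to $M$. One calls $M$ a contact hypersurface if $d\eta = 2\rho\omega$ for a smooth function $\rho$ without zeros.

The basic example is a sphere of radius $1/\rho$ about the origin of $\C^n$, with position vector $z$ and inner normal $N$. Two of its features will guide us. The vector $N + \rho z$ is constant, which is how spheres are recognized in the classical theorem on umbilical hypersurfaces. Moreover $\eta = \rho\langle iz,dz\rangle$, and one differentiation gives $d\eta = 2\rho\omega$.

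For $n \geq 3$ the contact hypersurfaces of complex space forms are known from the work of Okumura \cite{O66} and Vernon \cite{V87}. Berndt and Suh \cite{BS15} treated the complex quadric $Q^n = SO_{n+2}/SO_nSO_2$ and its dual $Q^{n*} = SO^o_{n,2}/SO_nSO_2$, scaled so that the sectional curvature has maximum $4$ and minimum $-4$, respectively. Our purpose is to give a short proof of their two theorems.

\begin{thm}\label{compact}
A connected orientable real hypersurface of $Q^n$, $n \geq 3$, with constant mean curvature is a contact hypersurface if and only if it is congruent to an open part of a tube of radius $0 < r < \frac{\pi}{2\sqrt{2}}$ around the real form $S^n$ of $Q^n$.
\end{thm}

\begin{thm}\label{noncompact}
A connected orientable real hypersurface of $Q^{n*}$, $n \geq 3$, with constant mean curvature is a contact hypersurface if and only if it is congruent to an open part of
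\begin{itemize}
\item[(i)] a tube of radius $r > 0$ around the totally geodesic complex hypersurface $Q^{(n-1)*}$, or
\item[(ii)] a horosphere centered at the point at infinity of an $\cA$-principal geodesic, or
\item[(iii)] a tube of radius $r > 0$ around the real form $\R H^n$ of $Q^{n*}$.
\end{itemize}
\end{thm}

The term $\cA$-principal and the standard embeddings of $S^n$, $\R H^n$ and $Q^{(n-1)*}$ are recalled in Section \ref{quadrics}.

Klein and Suh \cite{KS19} gave a second proof of Theorem \ref{noncompact}, adapting an argument of Suh for $Q^n$. Loo \cite{L22} proved Theorem \ref{compact} without the hypothesis on the mean curvature. The subject is also treated in the monograph \cite{BS22}. We know its Section 7.8 through the account in \cite{B22}, where the classification in $Q^{n*}$ is quoted without that hypothesis. The proofs in \cite{BS15} and \cite{L22} use the Codazzi equation to find the principal curvatures and their eigenspaces. They then construct a focal submanifold with Jacobi fields, show that it is totally geodesic, and identify it from the classification of totally geodesic submanifolds of the quadric.

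We keep the first step of \cite{BS15}, which is to show that $N$ is $\cA$-principal, but obtain it by differentiating a single one-form. After that we argue as for the sphere. For a suitable position vector $z \in \C^{n+2}$, the vector
\[ a = N + \rho(z + \bar{z}) \]
is constant along the contact distribution, and therefore constant. This gives an equation for $M$, from which the tubes and horospheres can be read off. The converse follows from $\eta = \rho\langle iz,dz\rangle$. Equations of this kind are familiar for the model hypersurfaces of complex space forms, see for instance \cite{M85}.

Section \ref{general} contains the elementary facts that hold in every K\"{a}hler manifold, and Section \ref{quadrics} completes the proof of both theorems. Section \ref{mean} is a supplement on which that proof does not depend. It removes the hypothesis on the mean curvature by one argument for both spaces.

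\section{The contact condition in K\"{a}hler manifolds}\label{general}

Let $M$ be an oriented real hypersurface of a K\"{a}hler manifold $\bar{M}$ of complex dimension $n$, with shape operator $SX = -\bar\nabla_XN$. The bundle $\cC = \ker(\eta)$ is the orthogonal complement of $N$ and $JN$. From $\bar\nabla_X\xi = JSX$ we get
\begin{equation}\label{deta}
d\eta(X,Y) = X\eta(Y) - Y\eta(X) - \eta([X,Y]) = g(JSX,Y) - g(JSY,X).
\end{equation}
The following facts are known (\cite{O66}, \cite{BS15}).

\begin{prop}\label{basic}
Let $M$ be a connected contact hypersurface and $n \geq 3$. Then $\rho$ is constant, $S\xi = \alpha\xi$ for a function $\alpha$, and
\begin{equation}\label{contact}
SX - JSJX = 2\rho X \quad \text{for all } X \in \cC.
\end{equation}
The mean curvature is constant if and only if $\alpha$ is constant.
\end{prop}

\begin{proof}
The K\"{a}hler form is closed, so $d\rho \wedge \omega = 0$. As $\omega$ has rank $2n-2 > 2$, this forces $d\rho = 0$. Taking $X = \xi$ in (\ref{deta}) gives $S\xi \perp \cC$, so $S\xi = \alpha\xi$ and $S\cC \subset \cC$. On $\cC$, equation (\ref{deta}) reads $JS + SJ = 2\rho J$, which is (\ref{contact}). Taking the trace yields $\tr(S) = \alpha + 2(n-1)\rho$.
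\end{proof}

Reversing $N$ changes the sign of $\rho$, so we assume $\rho > 0$ from now on.

\section{The contact condition in $Q^n$ and $Q^{n*}$}\label{quadrics}

We first recall the standard model of the two spaces (see \cite{R96} and \cite[Section 2]{VW20}). Put $\epsilon = 1$ for $\bar{M} = Q^n$ and $\epsilon = -1$ for $\bar{M} = Q^{n*}$, where $n \geq 3$. On $\C^{n+2}$ consider the complex bilinear form and the real inner product
\[
(z,w) = z_1w_1 + \dots + z_nw_n + \epsilon(z_{n+1}w_{n+1} + z_{n+2}w_{n+2}), \qquad \langle z,w\rangle = \re(z,\bar{w}).
\]
The solutions of $(z,z) = 0$, $(z,\bar{z}) = \epsilon$ are the vectors $z = (u+iv)/\sqrt{2}$ with $u,v$ real, $(u,u) = (v,v) = \epsilon$ and $(u,v) = 0$. Let $V$ be the component of this set containing the point for which $u,v$ are the last two standard basis vectors. The group $G = SO_{n+2}$, resp.\ $SO^o_{n,2}$, is transitive on $V$, and $\bar{M} = V/S^1$. We write points of $\bar{M}$ as $[z]$ or $[u,v]$.

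The projection $V \to \bar{M}$ is a (pseudo-)Riemannian submersion with horizontal spaces
\[ H_z = \{ w \in \C^{n+2} : (w,z) = (w,\bar{z}) = 0 \}, \]
and $\C^{n+2} = H_z \oplus \C z \oplus \C\bar{z}$ is an orthogonal sum. The representative $z$ identifies $T_{[z]}\bar{M}$ with $H_z$, so that $g = \langle\cdot,\cdot\rangle$ and $J = i$. Replacing $z$ by $\lambda z$, $|\lambda| = 1$, multiplies the representatives of tangent vectors by $\lambda$. The circle bundle $\cA$ consists of the real structures $w \mapsto \lambda\bar{w}$ of $H_z$. A tangent vector is $\cA$-principal if one of these fixes it, that is, if it is real for a suitable choice of $z$. A geodesic is $\cA$-principal if its velocity is.

Let $M$ be an oriented real hypersurface of $\bar{M}$ and let $z$ be a local lift of $M$ to $V$. Then $z$ and $N$ are $\C^{n+2}$-valued functions, and there is a real one-form $q$ such that
\begin{equation}\label{frame}
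\begin{aligned}
dz(X) &= X + iq(X)z,\\
dN(X) &= -SX + iq(X)N - \epsilon(N,\bar{X})z - \epsilon(N,X)\bar{z}.
\end{aligned}
\end{equation}
The first equation defines $q$. Along a horizontal lift of a curve, the $H_z$-component of $dN(X)$ is $\bar\nabla_XN = -SX$. Multiplying the lift by $\exp(i\tau)$ adds $d\tau$ to $q$ and produces the term $iq(X)N$. The last two terms come from differentiating $(N,\bar{z}) = (N,z) = 0$.

For any $\C^{n+2}$-valued function $w$ we put $\theta_w = \langle iw,dw\rangle$. Then
\begin{equation}\label{dtheta}
d\theta_w(X,Y) = 2\langle i\,dw(X),dw(Y)\rangle ,
\end{equation}
and if $S\xi = \alpha\xi$, then (\ref{frame}) and $\xi = -iN$ give the second of the identities
\begin{equation}\label{theta}
\theta_z = \epsilon q, \qquad \theta_N = \alpha\eta + q.
\end{equation}
The first one holds on every hypersurface.

\begin{prop}\label{principal}
Let $M$ be a connected contact hypersurface of $\bar{M}$ with constant mean curvature. Then near each point there is a lift $z$, unique up to sign, for which $N$ is real.
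\end{prop}

\begin{proof}
Put $f = (N,N)$, and note that $|f|$ does not depend on the lift. Fix a point and a lift with $q = 0$ at that point. For $X \in \cC$ we have $(N,\bar{X}) = 0$, so at that point
\begin{align*}
i\,dz(\xi) &= N, & i\,dN(\xi) &= -\alpha N + \epsilon z - \epsilon f\bar{z},\\
dz(X) &= X, & dN(X) &= -SX - \epsilon(N,X)\bar{z}.
\end{align*}
Take the exterior derivative of $\alpha\eta = \theta_N - \epsilon\theta_z$ and evaluate it on $\xi, X$. Since $d\eta(\xi,X) = 0$, equation (\ref{dtheta}) gives
\[ -d\alpha(X) = 2\epsilon\re\big(\bar{f}\cdot(N,X)\big). \]
The left side vanishes by Proposition \ref{basic}. Using both $X$ and $iX$ we conclude that
\begin{equation}\label{product}
\bar{f}\cdot(N,X) = 0 \quad \text{for all } X \in \cC.
\end{equation}
Thus $(N,\cC) = 0$ wherever $f \neq 0$. On the interior of the zero set of $f$ we have $0 = df(X) = -2(N,SX)$ for all $X$. There (\ref{contact}) gives, for $X \in \cC$,
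\[ 2\rho(N,X) = (N,SX) - i(N,S(iX)) = 0. \]
So $(N,\cC) = 0$ on a dense set, and hence everywhere. This says that $\bar{N} \in H_z$ is orthogonal to $\cC$, that is, $\bar{N} = \lambda N$ for a smooth function $\lambda$ of modulus one. Now multiply the lift by a local square root of $\lambda$. Only the factors $\pm 1$ keep $N$ real.
\end{proof}

The formula for $d\alpha$ and the differentiation of $f = 0$ have counterparts in \cite{BS15}. So does the observation, used next, that $S\cC$ consists of real vectors. For $\rho > 0$ and $0 \neq a \in \R^{n+2}$ with $(a,a) = 1 + 2\epsilon\rho^2$ we define
\[ M_{a,\rho} = \{ [z] \in \bar{M} : |(a,z)| = \rho \}. \]

\begin{prop}\label{level}
Each $M_{a,\rho}$ is a contact hypersurface with constant mean curvature. Every connected contact hypersurface of $\bar{M}$ with constant mean curvature is an open part of some $M_{a,\rho}$.
\end{prop}

\begin{proof}
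Represent the points of $M_{a,\rho}$ so that $(a,z) = \epsilon\rho$. The $H_z$-component of $a$ is then the real unit vector $N = a - \rho(z+\bar{z})$. The derivative of $|(a,z)|$ in the direction $X \in H_z$ is $\epsilon\re(a,X) = \epsilon\langle N,X\rangle$, so $M_{a,\rho}$ is a hypersurface with unit normal $N$. Differentiating $(a,z) = \epsilon\rho$ along it gives $(N,X) + i\epsilon\rho q(X) = 0$. As $\eta(X) = -\im(N,X)$, we obtain
\[ \eta = \epsilon\rho q = \rho\theta_z , \]
and $d\eta = 2\rho\omega$ follows from (\ref{dtheta}). Since $N$ is real, $\theta_N = 0$, and (\ref{theta}) shows that $\alpha = -\epsilon/\rho$ is constant.

Now let $M$ be as in the second assertion, and choose a lift for which $N$ is real. Then $\C N$ and $\cC$ are invariant under conjugation. For $X \in \cC$ the vector $dN(X) = -SX + iq(X)N$ is real, so $q(X) = 0$ and $SX$ is real. The same holds for $iX$, and so the real part of (\ref{contact}) is $SX = \rho(X+\bar{X})$. Therefore the $\R^{n+2}$-valued function
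\[ a = N + \rho(z+\bar{z}) \]
satisfies $da(X) = -SX + \rho(X+\bar{X}) = 0$ for all $X \in \cC$. Then $da$ also vanishes on brackets of sections of $\cC$. Since $\eta([X,JX]) = -2\rho g(X,X)$, it follows that $da = 0$. The pair $\pm a$ is defined on all of $M$, and it is constant because $M$ is connected. Finally, $(a,z) = \epsilon\rho$ and $(a,a) = 1 + 2\epsilon\rho^2$, so $M \subset M_{a,\rho}$.
\end{proof}

It remains to see that the sets $M_{a,\rho}$ are exactly the tubes and horospheres of the two theorems. The tube of radius $r$ around a submanifold is the set of endpoints of its normal geodesics of length $r$. Congruences preserve the contact condition, because every isometry of $\bar{M}$ preserves $J$ up to sign.

Write $c(t), s(t)$ for $\cos(\sqrt{2}t), \sin(\sqrt{2}t)$ if $\epsilon = 1$, and for $\cosh(\sqrt{2}t), \sinh(\sqrt{2}t)$ if $\epsilon = -1$. The geodesic starting at $[u,v]$ with a real unit vector $x \in H_z$ as its velocity is
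\begin{equation}\label{geodesic}
\gamma(t) = [u_t,v], \qquad u_t = c(t)u + s(t)x.
\end{equation}
Indeed, the lift $(u_t + iv)/\sqrt{2}$ has the real horizontal unit velocity $-\epsilon s(t)u + c(t)x$, and its acceleration is a multiple of $u_t$, which has no horizontal component.

Given $0 \neq e \in \R^{n+2}$, consider the function $h([z]) = \sqrt{2}\,|(e,z)|$ on $\bar{M}$. By rotating $u,v$ we can represent any point so that $(e,v) = 0$ and $(e,u) = \epsilon h$. Then
\begin{equation}\label{split}
e = hu + kx, \qquad k \geq 0, \qquad \epsilon h^2 + k^2 = (e,e),
\end{equation}
for a real unit vector $x \in H_z$. We call (\ref{geodesic}), with these $u,v,x$, the geodesic attached to the point.

\begin{proof}[Proof of Theorem \ref{compact}]
We keep $\epsilon$ in the notation for later use. The equation $\sqrt{2}\rho = c(r)/s(r)$ matches the numbers $\rho > 0$ with the radii $0 < r < \frac{\pi}{2\sqrt{2}}$. With $e = s(r)a$ the condition on $a$ becomes $(e,e) = \epsilon$, and $M_{a,\rho} = \{h = c(r)\}$.

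The points of $\bar{M}$ of the form $[e,v]$ make up the standard real form $\Sigma$, which is $S^n$ for $\epsilon = 1$ and $\R H^n$ for $\epsilon = -1$. All choices of $e$ are equivalent under $G$. At $[e,v]$ the tangent vectors of $\Sigma$ are the imaginary vectors of $H_z$, so the normal vectors are the real ones. By (\ref{geodesic}), we have $h = c(r)$ on the tube of radius $r$ around $\Sigma$. Conversely, at a point with $h = c(r)$, equation (\ref{split}) reads $e = c(r)u + s(r)x = u_r$. The attached geodesic therefore meets $\Sigma$ at time $r$, with real and hence normal velocity. So $M_{a,\rho}$ is the tube of radius $r$ around $\Sigma$, and Proposition \ref{level} gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{noncompact}]
Here $\epsilon = -1$, and there are three cases according to the sign of $(a,a) = 1 - 2\rho^2$.

\smallskip
Case 1: $\sqrt{2}\rho = s(r)/c(r)$ with $r > 0$. With $e = c(r)a$ we have $(e,e) = 1$ and $M_{a,\rho} = \{h = s(r)\}$. The equation $(e,z) = 0$ defines the standard $Q^{(n-1)*}$. Its normal space is $\C e$, so each unit normal vector equals $e$ for a suitable $z$. By (\ref{geodesic}), we have $h = s(r)$ on the tube of radius $r$. Conversely, at a point with $h = s(r)$, equation (\ref{split}) reads $e = s(r)u + c(r)x$. This is the horizontal velocity of the attached geodesic at time $r$, so that geodesic meets $Q^{(n-1)*}$ orthogonally at time $r$. This case gives exactly the tubes in (i).

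\smallskip
Case 2: $\sqrt{2}\rho = 1$. With $e = a$ we have $(e,e) = 0$ and $M_{a,\rho} = \{h = 1\}$. At every point of $\bar{M}$, equation (\ref{split}) reads $e = h(u+x)$ with $h > 0$, so the attached geodesic has
\[ u_t = \exp(-\sqrt{2}t)\,u + \frac{s(t)}{h}\,e. \]
Let $[u_t,v]$ and $[u'_t,v']$ be two attached geodesics. Since $e$ is orthogonal to $e$, $v$ and $v'$, the inner products of $u_t,v$ with $u'_t,v'$ are bounded for $t \geq 0$. Move $u_t,v$ to the last two basis vectors by an element of $G$. The images of $u'_t,v'$ then have bounded last two coordinates, and they have square $-1$, so they stay in a compact set. Hence all attached geodesics are asymptotic.

These geodesics are $\cA$-principal. A Busemann function $b$ of their common point at infinity has $\grad b = -x$ (see \cite[\S 3]{BGS85}). The derivative of $h$ in the direction $X \in H_z$ is $-\sqrt{2}\re(e,X) = -\sqrt{2}h\langle x,X\rangle$. So $\log h - \sqrt{2}b$ is constant, and the level sets of $h$ are the horospheres with this center. Every $\cA$-principal geodesic has the form (\ref{geodesic}) and arises from $e = u+x$, and rescaling $e$ turns any given level set into $\{h = 1\}$. This case gives exactly the horospheres in (ii).

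\smallskip
Case 3: $\sqrt{2}\rho = c(r)/s(r)$ with $r > 0$. The proof of Theorem \ref{compact}, read with $\epsilon = -1$, shows that this case gives exactly the tubes in (iii).

\smallskip
The theorem now follows from Proposition \ref{level}.
\end{proof}

\section{The hypothesis on the mean curvature}\label{mean}

This supplement gives a short proof of the stronger form of the classification (compare \cite{L22} and \cite{B22}). It is the only place where we use the curvature tensor, which in our notation is (\cite{R96}, \cite{VW20})
\[ \epsilon\bar{R}(X,Y)Z = (Z,\bar{Y})X - (Z,\bar{X})Y - 2\langle iX,Y\rangle iZ + (Z,Y)\bar{X} - (Z,X)\bar{Y}. \]

\begin{prop}
Every connected contact hypersurface $M$ of $Q^n$ or $Q^{n*}$, $n \geq 3$, has constant mean curvature.
\end{prop}

\begin{proof}
The mean curvature entered the proof of $M \subset M_{a,\rho}$ only through (\ref{product}), so it suffices to prove that equation. The $\cC$-component $W = \bar{N} - \bar{f}N$ of $\bar{N}$ has squared length $1 - |f|^2$. Thus (\ref{product}) holds outside the open set $U = \{0 < |f| < 1\}$. Suppose that $U$ is not empty.

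For $X \in \cC$ let $AX$ be the $\cC$-component of $\bar{X}$. Then $A^2X = X - (X,\bar{W})W$, so $A^2$ equals $|f|^2$ on $\C W$ and $1$ on its orthogonal complement in $\cC$. Since $n \geq 3$, on $U$ the operator $A^2$ is invertible and not a scalar. Put $T = fA$ and $B = S|_\cC - \rho$. Both are antilinear, the second by (\ref{contact}).

Consider an integral curve of $\xi$ in $U$ with a horizontal lift, and denote $\bar\nabla_\xi$ by a dot. Conjugation is parallel along the curve and $\dot{N} = i\alpha N$. Hence $\cC$ and $A$ are parallel, $\dot{T} = 2i\alpha T$, and $T^2 = |f|^2A^2$ is parallel. For a section $X$ of $\cC$ we have $[\xi,X] = \dot{X} - iSX$, so
\[ \bar{R}(\xi,X)N = -\dot{S}X + \alpha iSX - SiSX + d\alpha(X)\xi. \]
By the curvature formula, the $\cC$-component of the left side is $\epsilon i(T - A^2)X$. Inserting $S = \rho + B$ and separating the linear and antilinear parts gives
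\begin{equation}\label{riccati}
B^2 + \epsilon A^2 = \rho(\rho - \alpha), \qquad \dot{B} = i(\alpha B - \epsilon T).
\end{equation}
Put $P = i(TB - BT)$ and $L = TB + BT$. Differentiating the first equation of (\ref{riccati}), then $L$, and then $P$, we find
\[ P = \epsilon\rho\dot\alpha, \qquad \dot{L} = \alpha P, \qquad \dot{P} = -\alpha L - 2\epsilon T^2. \]
So $P$ is a scalar, and the trace-free part $L_0$ of $L$ is parallel. Also $\alpha L_0 = -2\epsilon(T^2)_0$ is parallel and nonzero. Hence $\alpha \neq 0$ and $\dot\alpha = 0$, and so $P = 0$. Now $\dot{P} = 0$ reads $T(\alpha B + \epsilon T) = 0$, which gives $B = -\epsilon T/\alpha$. The first equation of (\ref{riccati}) becomes
\[ (|f|^2/\alpha^2 + \epsilon)A^2 = \rho(\rho - \alpha). \]
As $A^2$ is not a scalar, $\alpha = \rho$ throughout $U$. Then $U$ has constant mean curvature, and Proposition \ref{principal} gives $|f| = 1$ on $U$, a contradiction.
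\end{proof}

\end{document}
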